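\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\Aut}{\operatorname{Aut}}

\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of measure rigidity on trees]{A short proof of measure rigidity for horospherical actions on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciobotaru, Finkelshtein and Sert classified the horospherically invariant probability measures on $G/\Gamma$, where $G$ is a large group of automorphisms of a biregular tree and $\Gamma$ is any discrete subgroup. We give a short proof of their theorem, whose only input from ergodic theory is the convergence of reverse martingales. It applies to every closed type-preserving group that is $2$-transitive on the boundary, and it also yields unique ergodicity of compact quotients.
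\end{abstract}

\subjclass[2020]{22D40, 20E08}

\maketitle

\section{Introduction}

On a homogeneous space of a Lie group, the ergodic probability measures of a unipotent flow are homogeneous. This theorem of Ratner \cite{Ra90,Ra91} was preceded by the results of Furstenberg \cite{Fu73} and Dani \cite{Dani} on horospherical actions, and it has $p$-adic versions (see e.g. \cite{MT}).

A simple algebraic group of rank one over a non-archimedean local field acts on a tree, and its horospherical subgroups have a geometric counterpart that makes sense for nonlinear groups too. Let $T$ be a biregular tree and, following the convention of \cite{CFS,CFS2}, let $\Aut(T)$ denote the group of its type-preserving automorphisms. Given a closed subgroup $G\leq\Aut(T)$ and an end $\xi\in\partial T$, the horospherical stabilizer $G^0_\xi$ is the group of those elements of $G$ that fix $\xi$ and some vertex.

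Ciobotaru, Finkelshtein and Sert \cite{CFS} determined the $G^0_\xi$-invariant probability measures on $G/\Gamma$ for every discrete subgroup $\Gamma$. They assume that $G$ is topologically simple, has Tits' independence property, and satisfies the condition
\begin{quote}
(flip) among any three distinct ends, any two can be exchanged by an element of $G$ that fixes the third.
\end{quote}
To our knowledge, theirs is the only proof in the literature that covers all discrete subgroups. The purpose of this note is to give a simpler one.

\subsection{Main results}

\subsubsection{Measure classification}
A probability measure is called $G^0_\xi$-homogeneous if it lives on a closed $G^0_\xi$-orbit and is the only invariant probability measure on that orbit. Since (flip) implies $2$-transitivity on $\partial T$, the following statement contains the main theorem of \cite{CFS}.

\begin{mthm}[Measure classification]\label{thm.main}
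Let $T$ be a $(d_0,d_1)$-biregular tree, $d_0,d_1\geq3$, and let $G\leq\Aut(T)$ be closed and $2$-transitive on $\partial T$. Fix $\xi\in\partial T$, a discrete subgroup $\Gamma\leq G$, and a $G^0_\xi$-invariant Borel probability measure $\mu$ on $X=G/\Gamma$.
\begin{enumerate}
\item Every $G^0_\xi$-orbit of positive $\mu$-measure is compact and carries exactly one $G^0_\xi$-invariant probability measure.
\item If every $G^0_\xi$-orbit is $\mu$-null, then $\Gamma$ is a lattice and $\mu$ is the unique $G$-invariant probability measure $m_X$ on $X$.
\end{enumerate}
In particular, if $\mu$ is ergodic, then either $\mu$ is $G^0_\xi$-homogeneous, or $\Gamma$ is a lattice and $\mu=m_X$.
\end{mthm}

We keep the two-step plan of \cite{CFS}, which goes back to Ratner. One shows first that $\mu$ is invariant under a hyperbolic element $a$ fixing $\xi$, and then that it is invariant under $G$.

The first step is Ratner's drift argument, which compares the orbits of two nearby generic points. In \cite{CFS} the two orbits are matched point by point. To this end, sections of the Bruhat decomposition are built from coherent extensions of partial automorphisms, the resulting time change is proved to be bijective, and its Radon--Nikodym derivative is computed. Lindenstrauss' ergodic theorem is then applied along several tempered F{\o}lner sequences. Here \emph{no time change is needed}. The group $G^0_\xi$ is an increasing union of compact groups $K_n$, and for large $n$ the average of a test function over $K_n$ is invariant under the whole stabilizer of an edge. So it is enough to match a single edge, and the two averages to be compared are then exactly equal.

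For the second step, \cite{CFS} adapts an argument of Ghys \cite{Ghys}, using contraction groups, the Mautner phenomenon, Birkhoff's theorem and the Howe--Moore property. We use none of these. We average $\mu$ over a vertex stabilizer and observe that the result has an integrable harmonic density, which is constant by Jensen's inequality.

\begin{remark}
Several ingredients come from earlier work.

1. The configuration in the tree that produces the drift by $a$ is the one in \cite[Section 5]{CFS}.

2. In \cite{CFS2}, the projections to $\Gamma\backslash T$ of averages over $K_n$ are described by a Markov chain on directed edges, in order to study escape of mass; see also \cite{Kwon}. Lemma \ref{lem.edge} is a group-theoretic form of this description, valid for all test functions. Using reverse martingales as an ergodic theorem for a union of compact groups is a standard device.

3. The passage from a measure invariant under a parabolic subgroup to a stationary measure, and back, is due to Furstenberg \cite{Fu63}; compare \cite{BaMa}. The convexity argument for integrable harmonic functions is classical. For linear groups, analogues of Proposition \ref{prop.parabolic} are well known (see \cite{MT,Mozes}).
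\end{remark}

\subsubsection{Unique ergodicity}
The unique ergodicity theorem of \cite{CFS} is proved there separately, by means of mixing. It also follows from our argument.

\begin{corollary}\label{cor.ue}
In the setting of Theorem \ref{thm.main}, if $X$ is compact, then $m_X$ is the only $G^0_\xi$-invariant probability measure on $X$.
\end{corollary}

\subsubsection{Organization of the article}
Section \ref{sec.facts} contains the notation and preliminaries. In Section \ref{sec.proof} we prove Theorem \ref{thm.main} using an identity between averages, Proposition \ref{prop.key}, which is established in Section \ref{sec.key}. Corollary \ref{cor.ue} is deduced in Section \ref{sec.ue}. No result of \cite{CFS} or \cite{CFS2} is used.

\section{General facts}\label{sec.facts}

\subsection{Basic notation}
Throughout, $T,G,\xi,\Gamma,X$ and $\mu$ are as in Theorem \ref{thm.main}, and $N:=G^0_\xi$. Two vertices have the same type if their distance is even. We write $G_D$ for the pointwise stabilizer of $D$. If $D$ is a nonempty finite set of vertices, then $G_D$ is compact and open. Integrals over compact groups refer to the Haar probability measure, and $g\mu$ is the push-forward of $\mu$ by $g\in G$. We recall that an orbit of a compact group carries a unique invariant probability measure.

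The orbits of a compact open subgroup of $G$ form a countable partition of $X$ into compact open sets. A \textbf{test function} is a locally constant function $f:X\to\bbR$ with compact support. Test functions separate probability measures. By compactness of the support, each of them is invariant under an open subgroup of $G$.

\subsection{Groups acting on trees}
We use the hypothesis on $G$ only in the following form:
\begin{equation}\label{eq.trans}
\text{for every vertex $v$, the group $G_v$ is transitive on $\partial T$.}
\end{equation}
For closed groups, \eqref{eq.trans} is equivalent to $2$-transitivity on $\partial T$ by \cite[Lemma 3.1.1]{BM}. Under (flip) it can be seen directly. If two ends lie in different directions from $v$, take a third end in a third direction. An element that fixes this end and exchanges the first two must fix $v$. If the two ends lie in the same direction, pass through an end in another direction.

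\begin{lemma}\label{lem.rays}
If two geodesic rays start at vertices of the same type, then some element of $G$ maps the first onto the second.
\end{lemma}

\begin{proof}
By \eqref{eq.trans}, each $G_v$ is transitive on the neighbors of $v$, so $G$ is transitive on the vertices of each type. Match the initial vertices, and then match the ends by \eqref{eq.trans}.
\end{proof}

Fix a ray $(v_0,v_1,\ldots)$ with end $\xi$ and an element $a\in G$ with $av_j=v_{j+2}$ for all $j\geq0$. Then $a$ is hyperbolic, and $a^n\eta\to\xi$ for every end $\eta$ other than its repelling end $\xi_-$. Put
\[
K:=G_{v_0},\qquad K_n:=G_{[v_n,\xi)}\quad(n\geq0).
\]
The compact groups $K_n$ increase to $N$ and satisfy
\[
aK_na^{-1}=K_{n+2},\qquad [K_{n+2}:K_n]=|K_{n+2}v_n|=(d_0-1)(d_1-1)=:Q,
\]
where the orbit is counted by Lemma \ref{lem.rays}. An element of $G_\xi$ shifts a tail of the ray $(v_j)$ by an even amount. Together with \eqref{eq.trans}, this gives
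\begin{equation}\label{eq.decomp}
G_\xi=a^{\bbZ}N,\qquad G=KG_\xi.
\end{equation}
Some element of $G_{v_1}$ maps $v_0$ to $v_2$, so $a\in G_{v_1}K$. Hence $G$ is generated by compact subgroups, and is therefore unimodular. It follows that $X$ carries a nonzero $G$-invariant Radon measure $\lambda$, possibly of infinite mass.

\subsection{Averages over compact subgroups}
For a test function $f$, set
\[
A_nf(x):=\int_{K_n}f(kx)\,dk.
\]
This function is continuous and $K_n$-invariant. By Fubini's theorem, it is the conditional expectation of $f$, with respect to $\mu$, on the $\sigma$-algebra of $K_n$-invariant Borel sets. The reverse martingale theorem \cite[\S14.4]{Williams} states that the conditional expectations of an integrable function along a decreasing sequence of $\sigma$-algebras converge almost surely and in $L^1$. Thus
\begin{equation}\label{eq.mart}
f^*:=\lim_{n\to\infty}A_nf\ \text{ exists $\mu$-a.e.,}\quad\text{and}\quad\int f^*\,d\mu=\int f\,d\mu.
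\end{equation}

The next lemma supplies all the uniformity that we shall need.

\begin{lemma}\label{lem.absorb}
Let $Y_0\subseteq Y_1\subseteq\cdots$ be Borel subsets of $X$ such that $Y_n$ is $K_n$-invariant and $\mu(\bigcup_nY_n)>0$. Then there is a Borel set $Z$ with $\mu(Z)>0$ such that $K_{n+2}Z\subseteq Y_n$ for all large $n$.
\end{lemma}

\begin{proof}
The set $D_n:=Y_{n+2}\setminus Y_n$ is $K_n$-invariant, so $K_{n+2}D_n$ is a union of $Q$ translates of $D_n$ by elements of $N$. Each point lies in at most two of the sets $D_n$, whence $\sum_n\mu(K_{n+2}D_n)\leq2Q$. Therefore
\[
Z:=Y_\ell\setminus\bigcup_{n\geq\ell}K_{n+2}D_n
\]
has positive measure if $\ell$ is large. For $n\geq\ell$, the set $K_{n+2}Z$ is contained in $Y_{n+2}$ and misses $D_n$, so it is contained in $Y_n$.
\end{proof}

\section{Proof of Theorem \ref{thm.main}}\label{sec.proof}

\subsection{Orbits of positive measure}\label{subsec.orbit}
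Suppose that $\mu(Nx)>0$. Lemma \ref{lem.absorb}, applied to $Y_n=K_nx$, gives a point $z$ and an integer $\ell$ with $K_{n+2}z\subseteq K_nx$ for all $n\geq\ell$. In particular $z\in K_\ell x$, so $K_{n+2}x=K_{n+2}z\subseteq K_nx$ for these $n$. Hence
\begin{equation}\label{eq.compact}
Nx=K_\ell x.
\end{equation}
This orbit is compact, and the normalized restriction of $\mu$ is the only $K_\ell$-invariant probability measure on it. This proves (1).

\subsection{Invariance under $a$}
Write $f^a(x):=f(ax)$. The drift is expressed by the following identity, whose proof is given in Section \ref{sec.key}.

\begin{proposition}\label{prop.key}
Let $f$ be a test function and let $n$ be large enough in terms of $f$. For every $\epsilon\in G$ that fixes $v_n$ and moves $v_{n+1}$, there are $u\in K_{n+1}$ and $u'\in K_n$ such that
\begin{equation}\label{eq.key}
A_nf(u\epsilon x)=A_{n-2}f^a(u'x)\qquad\text{for all }x\in X.
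\end{equation}
\end{proposition}

\begin{proposition}\label{prop.a}
If every $N$-orbit is $\mu$-null, then $\mu$ is $a$-invariant.
\end{proposition}

\begin{proof}
Suppose not. Then $\int f\,d\mu<\int f^a\,d\mu$ for some test function $f$. By \eqref{eq.mart}, there is a rational number $c$ such that $f^*<c<(f^a)^*$ on a set of positive measure. So Lemma \ref{lem.absorb} applies to the sets
\[
Y_n:=\{x\in X \mid A_jf(x)<c<A_jf^a(x)\text{ for all }j\geq n\}.
\]
Let $Z$ be the set it provides. Choose $\ell\geq2$ such that, for all $n\geq\ell$, Proposition \ref{prop.key} applies and $K_nZ\subseteq Y_{n-2}$.

One of the countably many $G_{v_\ell}$-orbits meets $Z$ in a set of positive measure. This set is not contained in an $N$-orbit, so it contains two points $z$ and $\epsilon z$ with $\epsilon\in G_{v_\ell}\setminus N$. Since $\epsilon\notin K_\ell$, there is $n\geq\ell$ such that $\epsilon$ fixes $v_n$ and moves $v_{n+1}$. Take $u$ and $u'$ as in Proposition \ref{prop.key}. Then $u\epsilon z\in K_{n+2}Z\subseteq Y_n$ and $u'z\in K_nZ\subseteq Y_{n-2}$. Consequently
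\[
A_nf(u\epsilon z)<c<A_{n-2}f^a(u'z),
\]
which contradicts \eqref{eq.key}.
\end{proof}

\subsection{End of the proof: invariance under $G$}
Since $G_\xi=a^{\bbZ}N$, part (2) follows from Proposition \ref{prop.a} and the next statement.

\begin{proposition}\label{prop.parabolic}
If $\mu$ is $G_\xi$-invariant, then $\lambda(X)<\infty$ and $\mu=\lambda/\lambda(X)$.
\end{proposition}

\begin{proof}
Consider the probability measure $\nu:=\int_Kk\mu\,dk$.

\smallskip
\noindent\textit{Step 1: $\nu$ is proportional to $\lambda$.} Both measures are $K$-invariant, and each of the countably many $K$-orbits has finite positive $\lambda$-measure. Hence $\nu=h\lambda$ for a $K$-invariant function $h\geq0$ with $\int h\,d\lambda=1$. Note that $K$-invariant functions are continuous, and that two of them which agree $\lambda$-a.e. agree everywhere.

Since $G=KG_\xi$, we have $\int_Kkg\mu\,dk=\nu$ for every $g\in G$. Replace $g$ by $g^{-1}k'$ and integrate over $k'\in K$ to get $\int_Kkg^{-1}\nu\,dk=\nu$. In terms of densities, this is the mean value property
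\begin{equation}\label{eq.mean}
h(x)=\int_Kh(gkx)\,dk\qquad(g\in G,\ x\in X).
\end{equation}
The function $\psi(t)=t/(1+t)$ is strictly concave on $[0,\infty)$, and $0\leq\psi(t)\leq t$. Fix $g\in G$. By \eqref{eq.mean} and Jensen's inequality,
\[
\psi(h(x))\geq\int_K\psi(h(gkx))\,dk.
\]
Both sides are $K$-invariant functions of $x$, and they have the same finite $\lambda$-integral because $\lambda$ is $G$-invariant. So equality holds for every $x$. By strict concavity, the continuous function $k\mapsto h(gkx)$ is constant, and \eqref{eq.mean} becomes $h(x)=h(gx)$. As $g$ is arbitrary, $h$ is constant. Thus $\lambda(X)<\infty$ and $\nu=\lambda/\lambda(X)$.

\smallskip
\noindent\textit{Step 2: $\mu=\nu$.} Let $f$ be a test function. As $\mu$ is $G_\xi$-invariant, the formula $F(g\xi):=\int f(gx)\,d\mu(x)$ defines a function on $\partial T$. It is continuous, because $k\mapsto F(k\xi)$ is continuous on the compact group $K$ and $k\mapsto k\xi$ is a quotient map onto $\partial T$. The set $\{k\in K\mid k\xi=\xi_-\}$ is one of the infinitely many cosets of $K_0$ in $K$, so it is null. Hence $a^nk\xi\to\xi$ for almost every $k$. By Step 1 and dominated convergence,
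\[
\int f\,d\nu=\int f\,d(a^n\nu)=\int_KF(a^nk\xi)\,dk\ \xrightarrow[n\to\infty]{}\ F(\xi)=\int f\,d\mu.\qedhere
\]
\end{proof}

Proposition \ref{prop.parabolic} applies to any $G$-invariant probability measure, so it also gives the uniqueness claimed in (2). Finally, an ergodic measure that gives positive mass to an orbit is concentrated on that orbit. The last assertion of Theorem \ref{thm.main} therefore follows from (1) and (2).

\section{Proof of Proposition \ref{prop.key}}\label{sec.key}

\subsection{Averages are invariant under edge stabilizers}
Let $I_n:=G_{[v_n,v_{n+1}]}$, a compact open subgroup containing $K_n$.

\begin{lemma}\label{lem.edge}
If $f$ is a test function, then $A_nf$ is $I_n$-invariant for all large $n$.
\end{lemma}

\begin{proof}
The function $f$ is invariant under the pointwise stabilizer $U$ of some ball centered at $v_0$. Since $K_0$ normalizes $U$, the function $\phi:=A_0f$ is invariant under the open subgroup $UK_0$. The compact open subgroups $L_n:=G_{[v_0,v_{n+1}]}$ decrease to $K_0$. By compactness, $L_n\subseteq UK_0$ for all large $n$, and for these $n$ the function $\phi$ is $L_n$-invariant.

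We claim that $I_n=L_nK_n$. Indeed, for $g\in I_n$ the sequence
\[
(g^{-1}v_0,\ldots,g^{-1}v_{n-1},v_n,v_{n+1},\ldots)
\]
is a geodesic ray. By Lemma \ref{lem.rays}, some $k\in G$ maps it onto $(v_0,v_1,\ldots)$. Then $k\in K_n$ and $kg^{-1}\in L_n$, which proves the claim.

Thus $K_n$ and $I_n$ both act transitively, from the right, on the finite coset space $L_n\backslash I_n$. So their Haar measures both project to the uniform measure on it. For large $n$ and any $x\in X$, the function $g\mapsto\phi(gx)$ factors through this coset space, and we obtain
\[
A_nf(x)=\int_{K_n}\phi(kx)\,dk=\int_{I_n}\phi(gx)\,dg.
\]
The right-hand side is an $I_n$-invariant function of $x$.
\end{proof}

\subsection{Matching one edge}
Let $n\geq2$ be as in Lemma \ref{lem.edge}, and suppose that $\epsilon$ fixes $v_n$ and moves $v_{n+1}$. As $d_0,d_1\geq3$, the vertex $v_{n+1}$ has a neighbor $w\notin\{v_n,v_{n+2}\}$. The two sequences on the left below are geodesic rays. For the second one, this is because $\epsilon^{-1}v_{n+1}$ is a neighbor of $v_n$ other than $v_{n+1}$, and $\epsilon^{-1}w\neq v_n$. Both rays start at vertices of the same type as $v_n$, so Lemma \ref{lem.rays} gives $u,u'\in G$ with
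\begin{align*}
u&:\ (w,v_{n+1},v_{n+2},\ldots)\longmapsto(v_n,v_{n+1},v_{n+2},\ldots),\\
u'&:\ (\epsilon^{-1}w,\epsilon^{-1}v_{n+1},v_n,v_{n+1},\ldots)\longmapsto(v_{n-2},v_{n-1},v_n,v_{n+1},\ldots).
\end{align*}
In particular, $u\in K_{n+1}$ and $u'\in K_n$. Both $u\epsilon$ and $au'$ send the directed edge $(\epsilon^{-1}w,\epsilon^{-1}v_{n+1})$ to $(v_n,v_{n+1})$, so $u\epsilon\in I_nau'$. By Lemma \ref{lem.edge} and the relation $K_n=aK_{n-2}a^{-1}$,
\[
A_nf(u\epsilon x)=A_nf(au'x)=\int_{K_{n-2}}f(aku'x)\,dk=A_{n-2}f^a(u'x)
\]
for every $x\in X$. This proves Proposition \ref{prop.key} and completes the proof of Theorem \ref{thm.main}. \qed

\section{Unique ergodicity of compact quotients}\label{sec.ue}

\begin{proof}[Proof of Corollary \ref{cor.ue}]
If $X$ is compact, then $\Gamma$ has finitely many orbits of vertices, so the finite groups $\Gamma\cap G_v$ have order at most some constant $C$. Let $\mu$ be an $N$-invariant probability measure, and suppose that $\mu(Nx)>0$ for some $x=g\Gamma$. By \eqref{eq.compact}, there is $\ell$ such that $K_n=K_\ell\,(K_n\cap g\Gamma g^{-1})$ for all $n\geq\ell$. Taking $n=\ell+2j$, we find
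\[
Q^j=[K_n:K_\ell]\leq|\Gamma\cap G_{g^{-1}v_n}|\leq C
\]
for every $j\geq0$, which is impossible. So every $N$-orbit is $\mu$-null, and $\mu=m_X$ by Theorem \ref{thm.main}.
\end{proof}

\end{document}
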